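\documentclass{appolb}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\langle\sigma\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{Supernova neutrino scattering on nuclei : from imaginary-time
correlators to event rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supernova neutrino detection relies on flux-averaged neutrino-nucleus
cross sections whose forbidden components are poorly known. Here we show
that such an average is an integral of the ground-state current correlator,
taken in coordinate space at a complex time close to the inverse
temperature $1/T$. The identity includes all multipoles, the lepton mass and
the Coulomb distortion. For a nucleus of radius $R$, it yields the average
from finitely many imaginary times, with an error bound that can fall by a
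factor of about $RT$ for each time added. If the correlator is known with
accuracy $\epsilon$ on a finite interval, the error is a power of
$\epsilon$, and we give the optimal exponent in closed form.
\end{abstract}

\section{Introduction}
The next core-collapse supernova in our Galaxy will be observed through the
scattering of its neutrinos on protons, on electrons and on nuclei such as
carbon, oxygen, argon and lead. Nuclear targets give most of the access to
the $\nu_e$ flux, and the same reactions take part in nucleosynthesis. Their
cross sections are a limiting uncertainty. For example, they must be known to
about 5\% on argon to keep the bias on the luminosity inferred at DUNE below
10\% \cite{DUNE}, while a recent revision of the nuclear model lowers the
argon cross section for decay-at-rest neutrinos by 33\% \cite{Gardiner}.

The review \cite{Volpe} identifies two difficulties. Calculations need large
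model spaces and leave the forbidden transitions poorly constrained.
Measurements test only cross sections convolved with a spectrum. The remedy
proposed there is to constrain the nuclear models at spallation sources or
low energy beta-beams.

Here we show that, for a calculation, the convolution with a supernova
spectrum is an advantage. The spectra are well described by \cite{Keil}
\begin{equation}\label{flux}
\Phi(E)={\cal N}E^{\alpha}e^{-\beta E},\qquad
{\cal N}=\frac{\beta^{\alpha+1}}{\Gamma(\alpha+1)},\qquad
\beta=\frac1T=\frac{\alpha+1}{\langle E\rangle},
\end{equation}
with $\alpha$ typically between 2 and 4. We prove that
$\av=\int dE\,\Phi(E)\sigma(E)$ follows from imaginary-time correlators in the
ground state of the target, with explicit error bounds. Neither the final
nuclear states nor a truncation of the multipole expansion are needed.

\section{Present status}
One way to avoid nuclear uncertainties is to measure the response. In
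\cite{JM,JMV} supernova spectra are fitted by combinations of beta-beam
spectra. More recently, solar and decay-at-rest neutrinos have been proposed
to calibrate the argon cross section \cite{Cheng,Hajjar}. These methods
require measurements on each target.

On the theoretical side, the sum over final states can be replaced by an
integral transform. Monte Carlo methods give the Laplace transform of the
response, or Euclidean response \cite{Carlson,Koonin,Lovato}, and the Lorentz
transform has been applied to supernova neutrinos on helium \cite{Gazit}.
The transform is then inverted, which is an ill-posed step.

The closest work to ours is that of Nikolakopoulos and Rocco \cite{NR}. They
obtain flux-averaged cross sections in the quasi-elastic region from Euclidean
responses without inversion. At fixed momentum transfer $q$, they fit the flux
by a polynomial and extend the integral over the energy transfer $\omega$
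beyond its kinematic limit $\omega=q$. The contribution of $\omega>q$ is then
subtracted using the impulse approximation. At supernova energies this region
is not a small correction: an allowed transition at energy $\omega$ lies in it
for every $q<\omega$. A similar kinematic step appears in inclusive rates in
lattice QCD, where it is smoothed and the smoothing is extrapolated away
\cite{HMR,HLT,GH}. General reconstruction formulas and bounds for a prescribed
kernel are given in \cite{Bruno,Lawrence,Abbott,Giusti}.

Note that reading a Boltzmann factor as a propagation in imaginary time is an
established idea. It is used for chemical rates in \cite{Miller}, and for
radiative capture rates in stars by Yabana and Funaki \cite{Yabana}. For
neutrinos beyond the allowed approximation it is not sufficient, because the
transition operator itself depends on the neutrino energy.

We remove this obstacle by working in coordinate space. The energy dependence
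of the operator then becomes a small imaginary shift of the time, and no
kinematic step or subtraction occurs. To our knowledge the resulting
identity, and the convergence and optimal stability results for $\av$, are
new. The tools of complex analysis that we use are classical
\cite{Osipenko,Stenger,Trefethen}.

\section{The cross section at complex time}
We work at first order in the weak coupling $G_F$, which includes $V_{ud}$ for
charged currents, and we neglect the nuclear recoil. Let $|0\rangle$ be the
target ground state, with an average over its spin understood. The nuclear
Hamiltonian $H$ is measured from the energy of $|0\rangle$, so that its
eigenvalues $\omega_f$ are the energy transfers. Both $H$ and the weak current
$J^\mu(x)$ are arbitrary; in particular they may contain many-body terms.

The neutrino has direction $n$ and wave function $\chi_n e^{iEn\cdot x}$, with
$\chi_n^\dagger\chi_n=1$. The outgoing lepton has energy $E_\ell$ and wave
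function $\psi_\ell$, which may be an exact solution of the Dirac equation in
the Coulomb field. We set
$l_\mu(x)=\bar\psi_\ell(x)\gamma_\mu(1-\gamma_5)\chi_n$ and
$J^\mu_f(x)=\langle f|J^\mu(x)|0\rangle$. The golden rule reads
\begin{equation}\label{golden}
\sigma(E)=\pi G_F^2\int\frac{dn}{4\pi}\int d\Pi_\ell\sum_f
\delta(E-E_\ell-\omega_f)
\Big|\int d^3x\,e^{iEn\cdot x}\,l_\mu(x)J_f^\mu(x)\Big|^2 .
\end{equation}
Here $d\Pi_\ell=\sum_{\rm spin}d^3p/(2\pi)^3$, and the sum over $f$ includes
the continuum. One may multiply $d\Pi_\ell$ by any acceptance depending on the
lepton energy and angle, so that our results also give the lepton
distributions. Antineutrinos and neutral currents only change $l_\mu$ and
$J^\mu$.

Write $X=(x,x',n)$, $dX=d^3x\,d^3x'\,dn/4\pi$ and
\[
z=n\cdot(x'-x).
\]
Expanding the square in (\ref{golden}) gives
\begin{align}
\sigma(E)&=\int dX\,e^{iEz}\rho_X(E),\label{sigrho}\\
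\rho_X(E)&=\pi G_F^2\int d\Pi_\ell\sum_f\delta(E-E_\ell-\omega_f)\,
[l_\mu(x)J_f^\mu(x)]^*\,l_\nu(x')J_f^\nu(x').\nonumber
\end{align}
Since $\chi_n$ does not depend on $E$, the energy enters $\rho_X$ only through
the delta function. The Laplace transform of $\rho_X$ therefore factorizes:
\begin{align}
W(X;\tau)&=\int dE\,e^{-\tau E}\rho_X(E)
=L_{\mu\nu}(X;\tau)\,C^{\mu\nu}(x,x';\tau),\label{W}\\
L_{\mu\nu}(X;\tau)&=\pi G_F^2\int d\Pi_\ell\,e^{-\tau E_\ell}\,
l_\mu^*(x)\,l_\nu(x'),\nonumber\\
C^{\mu\nu}(x,x';\tau)&=\langle0|J^{\mu\dagger}(x)\,e^{-\tau H}J^\nu(x')|0\rangle .
\nonumber
\end{align}
The factor $L$ is known, and $C$ is the Euclidean response in coordinate
space.

We also need $W_\alpha(X;\tau)=\int dE\,E^\alpha e^{-\tau E}\rho_X(E)$. For
integer $\alpha$ this is $(-\partial_\tau)^\alpha W$. Otherwise, taking an
integer $m>\alpha$,
\[
W_\alpha(X;\tau)=\frac1{\Gamma(m-\alpha)}\int_0^\infty ds\,
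s^{m-\alpha-1}W_m(X;\tau+s).
\]
Thus, for real $\tau$, $W_\alpha$ involves only Euclidean data.

Errors will be measured by the correlator at coincident points. Let
$\bar\rho_{x,n}(E)\ge0$ be defined as $\rho_X$, with the product of currents
replaced by $\sum_\mu|l_\mu(x)|^2\sum_\nu|J^\nu_f(x)|^2$. Its Laplace transform
is $\tr L\,\tr C$ at $x'=x$, where $\tr$ is the plain sum of the diagonal
entries. Put
\[
D_\alpha(X;\tau)=\Big[\int dE\,E^\alpha e^{-\tau E}\bar\rho_{x,n}(E)
\int dE\,E^\alpha e^{-\tau E}\bar\rho_{x',n}(E)\Big]^{1/2}.
\]
Our two assumptions are:
\begin{itemize}
\item[i)] $E_\ell+\omega_f\ge0$, as for any target stable against beta-decay;
\item[ii)] $\int dX\,D_0(X;\tau)<\infty$ for every $\tau>0$, which expresses
that the target is localized.
\end{itemize}
By i), $D_\alpha$ decreases with $\tau$, and ii) extends to all $\alpha\ge0$.
Point sources are allowed, with sums in place of the integrals over $x$ and
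$x'$. We say that the nucleus has radius $R$ if $J^\mu_f(x)=0$ for $|x|>R$, so
that $|z|\le2R$. This will be used only to simplify the bounds, which hold
for wave functions with tails as well.

The Cauchy--Schwarz inequality gives
$|\rho_X|\le(\bar\rho_{x,n}\bar\rho_{x',n})^{1/2}$. Applying it again to the
integral over $E$, we find that $W_\alpha(X;\zeta)$ is analytic for
$\re\zeta>0$ and that
\begin{equation}\label{CS}
|W_\alpha(X;\zeta)|\le\int dE\,E^\alpha e^{-E\re\zeta}|\rho_X(E)|
\le D_\alpha(X;\re\zeta).
\end{equation}
Now multiply (\ref{sigrho}) by the spectrum (\ref{flux}) and integrate. By
(\ref{CS}) and ii) the integrals can be exchanged, and we obtain the exact
identity
\begin{equation}\label{main}
\boxed{\;\av={\cal N}\int dX\;W_\alpha(X;\beta-iz)\;}
\end{equation}

The point is that the shift $z$ is small. For $T=4$ MeV one has
$\beta=0.25$ MeV$^{-1}\simeq49$ fm, whereas $|z|$ is at most the nuclear
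diameter. The forbidden transitions thus require the correlator only slightly
off the axis on which it is computed. As a check, for a point-like nucleus,
massless plane waves and allowed strengths $B_f$, Eq.~(\ref{main}) becomes
\[
\av=\frac{G_F^2}{\pi}\,{\cal N}\,(-\partial_\beta)^\alpha
\Big[\frac2{\beta^3}\sum_fB_fe^{-\beta\omega_f}\Big],
\]
which is the average of the usual
$\sigma(E)=(G_F^2/\pi)\sum_{\omega_f<E}B_f(E-\omega_f)^2$.

\section{Convergence}
Equation (\ref{main}) can be evaluated from the derivatives of the correlator
at $\tau=\beta$, or from its values at a few real times. For the second
option choose $0<\tau_0<\beta$ and distinct times
$\tau_1,\dots,\tau_N>\tau_0$. With $s_j=\tau_j-\tau_0$ and
$w=\beta-\tau_0-iz$, define
\begin{equation}\label{cj}
B(s)=\prod_{j=1}^N\frac{s-s_j}{s+s_j},\qquad
c_j(z)=\frac{2\,\re w}{s_j+w^*}\;\frac{B(w)}{(w-s_j)B'(s_j)},
\end{equation}
where $c_j$ is extended by continuity at $w=s_j$. These are the weights of
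optimal recovery for bounded analytic functions \cite{Osipenko}. They do not
depend on the nucleus.

\medskip\noindent{\bf Theorem 1.} {\it For every $\alpha\ge0$ and $N\ge1$,
\begin{align}
\Big|\av-{\cal N}\sum_{k=0}^{N-1}\frac{i^k}{k!}\int dX\,z^kW_{\alpha+k}(X;\beta)\Big|
&\le\frac{\cal N}{N!}\int dX\,|z|^ND_{\alpha+N}(X;\beta),\label{taylor}\\
\Big|\av-{\cal N}\sum_{j=1}^N\int dX\,c_j(z)W_\alpha(X;\tau_j)\Big|
&\le{\cal N}\int dX\,|B(w)|\,D_\alpha(X;\tau_0),\label{nodes}
\end{align}
the first whenever its right-hand side is finite. If the $\tau_j$ stay in a
fixed compact interval above $\tau_0$, the right-hand side of (\ref{nodes})
tends to zero as $N\to\infty$, at any temperature. For a nucleus of radius $R$
the convergence is geometric, since
\begin{equation}\label{ratio}
|B(w)|\le\prod_{j=1}^N
\left[\frac{(\beta-\tau_j)^2+4R^2}{(\beta+\tau_j-2\tau_0)^2+4R^2}\right]^{1/2}.
\end{equation}}

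\noindent{\it Proof.} For real $y$ one has
$|e^{iy}-\sum_{k<N}(iy)^k/k!|\le|y|^N/N!$. Using this with $y=Ez$ in
(\ref{sigrho}), and then (\ref{CS}), gives (\ref{taylor}).

For (\ref{nodes}), fix $X$ and let $f(s)=W_\alpha(X;\tau_0+s)$. By (\ref{CS}),
$f$ is analytic and bounded by $D_\alpha(X;\tau_0)$ for $\re s\ge0$. Consider
\[
I=\frac1{2\pi i}\oint ds\,\frac{f(s)}{B(s)}\,\frac{2\,\re w}{(s-w)(s+w^*)},
\]
taken counterclockwise around the right half-plane. The integrand is
$O(|s|^{-2})$, so the arc at infinity does not contribute. For $w\ne s_j$ the
residues at $w$ and at the $s_j$ give
\[
B(w)\,I=f(w)-\sum_jc_j(z)f(s_j).
\]
On the imaginary axis $|B(s)|=1$ and $|s+w^*|=|s-w|$, so that
\[
|I|\le\frac{D_\alpha(X;\tau_0)}{2\pi}\int_{-\infty}^\infty
\frac{2\,\re w\;dy}{(\re w)^2+(y-\im w)^2}=D_\alpha(X;\tau_0).
\]
The case $w=s_j$ follows by continuity. Integrating over $X$ and using
(\ref{main}) proves (\ref{nodes}).

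Finally, the $j$-th factor of $|B(w)|^2$ is
\[
\frac{(\beta-\tau_j)^2+z^2}{(\beta+\tau_j-2\tau_0)^2+z^2}.
\]
It increases with $|z|$, which gives (\ref{ratio}). For each $z$ it stays
below a constant smaller than one when $\tau_j$ ranges over a compact
interval above $\tau_0$. Dominated convergence and ii) complete the proof.
\hfill$\square$

\medskip
For times near $\beta$ and $\tau_0\ll\beta$, each factor in (\ref{ratio}) is
about $RT$. At $T=4$ MeV this is $0.08$ for $R=4$ fm and $0.16$ for $R=8$ fm.
Note that the right-hand sides of (\ref{taylor}) and (\ref{nodes}) are
themselves Euclidean correlators, so the calculation that gives the estimate
also bounds its error. The bound (\ref{taylor}) has the further merit of
carrying the same Boltzmann factor $e^{-\beta E}$ as the rate.

\section{Stability}
In practice the correlator is known with finite accuracy, and only up to a
maximal time $\tau_m$ that may be smaller than $\beta$. Closely spaced times
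in (\ref{cj}) then amplify the errors. We now determine what such data can
give. In this section $\alpha$ is an integer, and only $W$ itself is used,
without derivatives.

Fix $0<\tau_0<\min(\beta,\tau_m)$ and write $D(X)=D_0(X;\tau_0)$. We say that
the data $\hat W$ have accuracy $\epsilon\in(0,1)$ if
\begin{equation}\label{acc}
|\hat W(X;\tau)-W(X;\tau)|\le\epsilon D(X),\qquad\tau_0\le\tau\le\tau_m .
\end{equation}
By the Cauchy--Schwarz inequality, this holds if the nuclear correlator has
relative accuracy $\epsilon$, in the sense that
\begin{equation}\label{rel}
\sum_{\mu\nu}|\delta C^{\mu\nu}(x,x';\tau)|^2\le
\epsilon^2\,\tr C(x,x;\tau)\,\tr C(x',x';\tau).
\end{equation}

Let $b=\tau_m-\tau_0$. For $\re\xi>\tau_0$ define $v$ and $\theta(\xi)$ by
\begin{equation}\label{v}
\cosh v=\frac b{\xi-\tau_0},\qquad0\le\im v<\frac\pi2,\qquad
\theta(\xi)=1-\frac2\pi\,\im v .
\end{equation}
Such a $v$ exists, since $\cosh$ is even and maps the strip $|\im v|<\pi/2$
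onto the right half-plane. From $|\cosh v\pm1|=\cosh(\re v)\pm\cos(\im v)$ we
get
\begin{equation}\label{theta}
\sin\frac{\pi\theta(\xi)}2=\cos(\im v)
=\frac{|\xi-\tau_0+b|-|\xi-\tau_0-b|}{2|\xi-\tau_0|}.
\end{equation}
Take $\Lambda=(2/\pi)\ln(1/\epsilon)$ and any $0<r<\beta-\tau_0$. Our
estimate is linear in the data:
\begin{align}
\hat W_\Lambda(X;\xi)&=\int_{-\infty}^\infty du\,
\frac{\sin\Lambda(u-v)}{\pi\sinh(u-v)}\,
\hat W\Big(X;\tau_0+\frac b{\cosh u}\Big),\label{sinc}\\
\hat\sigma&=\beta\Big(-\frac\beta r\Big)^{\alpha}\int dX\int_0^{2\pi}
\frac{d\varphi}{2\pi}\,e^{-i\alpha\varphi}\,
\hat W_\Lambda(X;\beta-iz+re^{i\varphi}).\label{est}
\end{align}

\medskip\noindent{\bf Theorem 2.} {\it For data of accuracy $\epsilon$,
\begin{equation}\label{bound}
|\hat\sigma-\av|\le\beta\Big(\frac\beta r\Big)^{\alpha}\int dX\,D(X)
\max_{|\xi-\beta+iz|=r}\kappa(\xi)\,\epsilon^{\theta(\xi)},
\end{equation}
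where
\[
\kappa(\xi)=\frac1{\sin(\pi\theta(\xi)/2)}+1+\frac2\pi\ln(1+2\Lambda).
\]
For a nucleus of radius $R$, define $\theta_*\in(0,1)$ by
\begin{equation}\label{star}
\sin\frac{\pi\theta_*}2=\frac{|\zeta+\tau_m|-|\zeta-\tau_m|}{2|\zeta|},
\qquad\zeta=\frac1T+2iR .
\end{equation}
For every $\theta<\theta_*$ one can choose $\tau_0$ and $r$ so that
$|\hat\sigma-\av|\le A\,\epsilon^\theta\int dX\,D(X)$. The constant $A$ depends
only on $\theta,\alpha,\beta,R$ and $\tau_m$.}

\medskip\noindent{\it Proof.} Fix $X$ and $\xi$, and put $y=\im v$ and
$F(u)=W(X;\tau_0+b/\cosh u)$. In the strip $|\im u|<\pi/2$ one has
$\re\cosh u>0$. Hence $F$ is analytic there, $|F|\le D(X)$ by (\ref{CS}), and
$F(v)=W(X;\xi)$.

Suppose first that the data are exact. The kernel in (\ref{sinc}) is analytic
in the strip and decays exponentially along it. Move the contour to a line
just below $v$ and split the sine into two exponentials. Then move the term
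$e^{i\Lambda(u-v)}$ towards $\im u=\pi/2$, and the other towards
$\im u=-\pi/2$. The first term crosses the pole at $u=v$, which contributes
$F(v)$. On the two limiting lines the exponentials are at most
$e^{-\Lambda\pi\theta(\xi)/2}$ in modulus. Moreover, with $t=\re(u-v)$,
\[
|\sinh(u-v)|^2=\sinh^2t+\cos^2y\ge\cos^2y\,\cosh^2t .
\]
Since $\int dt/\cosh t=\pi$, the two remaining integrals add up to at most
\begin{equation}\label{bias}
D(X)\,\frac{e^{-\Lambda\pi\theta(\xi)/2}}{\cos y}
=D(X)\,\frac{\epsilon^{\theta(\xi)}}{\sin(\pi\theta(\xi)/2)}.
\end{equation}

The error in the data adds at most $\epsilon D(X)$ times the integral of the
modulus of the kernel. For real $u$,
\[
\left|\frac{\sin\Lambda(u-v)}{\sinh(u-v)}\right|^2
=\frac{\sin^2\Lambda t+\sinh^2\Lambda y}{\sinh^2t+\sin^2y}.
\]
We have $|\sin\Lambda t|\le\Lambda|\sinh t|$,
$\sinh\Lambda y\le\Lambda ye^{\Lambda y}$ and $\sin y\ge2y/\pi$. The modulus of
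the kernel is therefore at most $\Lambda e^{\Lambda y}/2$. It is also at most
$e^{\Lambda y}/(\pi|\sinh t|)$. Using the first bound for $|t|\le1/\Lambda$ and
the second elsewhere, the integral is at most
\begin{equation}\label{noise}
e^{\Lambda y}\Big[1+\frac2\pi\ln\coth\frac1{2\Lambda}\Big]
\le\epsilon^{\theta(\xi)-1}\Big[1+\frac2\pi\ln(1+2\Lambda)\Big].
\end{equation}
Equations (\ref{bias}) and (\ref{noise}) give
\[
|\hat W_\Lambda(X;\xi)-W(X;\xi)|\le D(X)\,\kappa(\xi)\,\epsilon^{\theta(\xi)}.
\]
With $W$ in place of $\hat W_\Lambda$, Eq.~(\ref{est}) equals $\av$. This
follows from (\ref{main}), Cauchy's formula for the $\alpha$-th derivative and
${\cal N}\alpha!=\beta^{\alpha+1}$. Thus (\ref{bound}) holds.

For the last statement, set $\tau_0=0$ and $\xi=\beta-iz$ in (\ref{theta}). Its
right-hand side becomes
\[
\frac{2\beta\tau_m}{|\xi|\,\big(|\xi+\tau_m|+|\xi-\tau_m|\big)},
\]
which decreases with $|z|$ and equals (\ref{star}) at $|z|=2R$. By continuity,
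for small enough $\tau_0$ and $r$ all the exponents in (\ref{bound}) exceed a
fixed number larger than $\theta$. The logarithm in $\kappa$ is then absorbed
into $A$. \hfill$\square$

\medskip
No method, linear or not, can improve this exponent without further
information on the nucleus.

\medskip\noindent{\bf Theorem 3.} {\it Let $\alpha\ge2$ be an integer, and let
the outgoing lepton be a massless plane wave, with full acceptance. For any
$\beta,R,\tau_m>0$ there are a constant $c>0$ and a sequence $\epsilon\to0$ with
the following property. For each $\epsilon$ in the sequence, there are two
models of radius $R$ whose correlators agree to relative accuracy $\epsilon$
for $0<\tau\le\tau_m$, and whose values of $\av$ differ by at least
\[
c\,\epsilon^{\theta_*}\big[\ln(1/\epsilon)\big]^{\alpha-1}.
\]
All these models have the same $D(X)$.}

\medskip\noindent{\it Proof.} Take a pure charge density $J^0$ located at two
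opposite points of the sphere $|x|=R$, at distance $d=2R$. For $\omega>0$, let
its spectral matrix be
\[
S(\omega)=\begin{pmatrix}1&g(\omega)\\g(\omega)&1\end{pmatrix},
\qquad-1\le g\le1 .
\]
This matrix is positive semidefinite. It is realized by letting $H$ be
multiplication by $\omega$ on two-component functions, with the columns of
$S^{1/2}$ as transition amplitudes. The diagonal correlators equal $1/\tau$, so
$D$ does not depend on $g$. The off-diagonal one is
$f(\tau)=\int_0^\infty d\omega\,g(\omega)e^{-\tau\omega}$. We compare this model
with the one having $g=0$.

\smallskip
{\it The difference of the cross sections.} For a lepton of direction $n'$ one
has $\sum_{\rm spin}|l_0|^2=2(1+n\cdot n')$. Averaging over $n$ and $n'$ in
(\ref{golden}), the difference of the two values of $\av$ is
$\Delta=(2G_F^2/\pi)\int d\omega\,g(\omega)K(\omega)$, where
\[
K(\omega)={\cal N}\int_0^\infty dp\,p^2E^\alpha e^{-\beta E}
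\big[j_0(Ed)j_0(pd)+j_1(Ed)j_1(pd)\big],\qquad E=\omega+p .
\]
The spherical Bessel functions satisfy
\[
j_0(t)=\re\Big[\frac it\,e^{-it}\Big],\qquad
j_1(t)=\re\Big[\Big(\frac i{t^2}-\frac1t\Big)e^{-it}\Big].
\]
Inserting these for the functions of $Ed$ gives
$K(\omega)=\re[P(\omega)e^{-\zeta\omega}]$, where $\zeta=\beta+id$ and $P$ is a
polynomial of degree $\alpha-1$. Its leading coefficient is
\[
\frac{i{\cal N}}d\int_0^\infty dp\,p^2e^{-\zeta p}\big[j_0(pd)+ij_1(pd)\big]
=\frac{i{\cal N}}d\,\frac{2(\zeta+id)}{(\zeta^2+d^2)^2}\ne0 .
\]
Therefore
\begin{equation}\label{Delta}
\Delta=\frac{2G_F^2}\pi\,\re\big[P(-\partial_\tau)f(\tau)\big]_{\tau=\zeta}.
\end{equation}

{\it The choice of $g$.} For $\Lambda>0$ put
\[
f(\tau)=\frac{2\beta}{(\tau+\beta)^2}\,
\frac{\cos\Lambda v(\tau)}{\cosh(\pi\Lambda/2)},\qquad
\cosh v(\tau)=\frac{\tau_m}\tau,\qquad|\im v|<\frac\pi2 .
\]
Since the cosine is even, $f$ is single-valued and analytic for $\re\tau>0$. It
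is real on the real axis and satisfies $|f|\le2\beta/|\tau+\beta|^2$. Its
inverse Laplace transform $g$ is thus real and vanishes for $\omega<0$. Moving
the inversion contour to the imaginary axis gives
\[
|g|\le\frac\beta\pi\int_{-\infty}^\infty\frac{dy}{y^2+\beta^2}=1,
\]
as required. For $0<\tau\le\tau_m$ the function $v$ is real, and
\[
\tau|f(\tau)|\le\frac1{2\cosh(\pi\Lambda/2)}\le e^{-\pi\Lambda/2}\equiv\epsilon .
\]
The two models therefore agree in the sense of (\ref{rel}).

\smallskip
{\it The size of $\Delta$.} At $\tau=\zeta$ choose the branch with $\im v>0$.
Then $\im v=\pi(1-\theta_*)/2$. Since $\zeta$ is not real, we also have
$\re v\ne0$ and $v'(\zeta)\ne0$. For large $\Lambda$ the term
$e^{-i\Lambda v}$ of the cosine dominates, and so does the highest derivative
in (\ref{Delta}). Hence, with a constant $A_0\ne0$,
\[
P(-\partial_\tau)f(\zeta)=A_0\,\Lambda^{\alpha-1}\,e^{-i\Lambda\re v}\,
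\epsilon^{\theta_*}\big[1+O(1/\Lambda)\big].
\]
As $\re v\neq0$, the number $A_0e^{-i\Lambda\re v}$ is real along a sequence
$\Lambda\to\infty$. Along this sequence (\ref{Delta}) gives the stated bound.
\hfill$\square$

\medskip
Any method receives the same admissible data from the two models, and so errs
by at least $|\Delta|/2$ for one of them. The exponents that can be guaranteed
for all nuclei of radius $R$ are thus exactly those below $\theta_*$. For long
propagation times (\ref{star}) tends to
\[
\theta_*=\frac2\pi\arctan\frac1{2RT}.
\]
Table~\ref{tab} gives some values. A power law already holds for
$\tau_m<1/T$, and little is gained beyond $\tau_m\simeq2/T$.

\begin{table}[h]
\caption{The optimal exponent $\theta_*$ of Eq.~(\ref{star}), with $\tau_m$ in
MeV$^{-1}$.}\label{tab}
\begin{center}
\begin{tabular}{cc|cccc}
\hline
$T$ (MeV)&$R$ (fm)&$\tau_m=0.1$&$0.25$&$0.5$&$\infty$\\ \hline
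4&4&0.25&0.73&0.88&0.90\\
4&8&0.23&0.60&0.77&0.80\\
6&4&0.38&0.80&0.84&0.85\\ \hline
\end{tabular}
\end{center}
\end{table}

Note that no power law holds for the cross section at a fixed energy $E_0$.
This is the familiar ill-posedness of the Laplace transform \cite{McWhirter}.
Indeed, for a single point source, compare the strength functions $1$ and
$1+\cos[\lambda\ln(\omega/E_0)+\delta]$. At all times their correlators differ
by a fraction at most
\[
\epsilon=|\Gamma(1+i\lambda)|=(\pi\lambda/\sinh\pi\lambda)^{1/2}.
\]
For a suitable $\delta$, their values of $\sigma(E_0)$ differ by the fraction
$6/|(1+i\lambda)(2+i\lambda)(3+i\lambda)|$, which decreases only as
$[\ln(1/\epsilon)]^{-3}$. Euclidean data can therefore fix the supernova
average while leaving $\sigma(E)$ poorly determined.

\section{Perspectives}
Equation (\ref{main}) and Theorem 1 extend by linearity to other spectra.
Flavour conversion with energy-independent probabilities produces sums of
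terms (\ref{flux}). The diffuse supernova background is a superposition of
such terms, since a redshift only rescales $\beta$. For a Fermi--Dirac
spectrum, with $h=e^\eta/(1+e^\eta)$, one has
\[
\frac1{e^{\beta E-\eta}+1}=h\,e^{-\beta E}\sum_{k\ge0}h^k(1-e^{-\beta E})^k .
\]
Because $\sigma\ge0$, keeping $M$ terms changes $\av$ by a fraction at most
$h^M$. The exponent $\theta_*$, on the other hand, has been established only
for the spectra (\ref{flux}) with integer $\alpha$.

The natural next step is a calculation for carbon, oxygen or argon, which we
have not performed. For plane waves the weights depend on the positions only
through $x'-x$, so the input is the Fourier transform of the usual Euclidean
responses. Our bounds are expressed through $D_\alpha$ and not as a fraction
of $\av$. When the rate is strongly suppressed, more terms or a better
accuracy will be needed, and only a calculation can tell how much.

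Some limitations remain. Recoil, and radiative corrections beyond the static
Coulomb field, are not included. The results are inclusive in the nuclear
final state, so they do not separate one- and two-neutron emission. They also
leave untouched the uncertainty of the Hamiltonian and of the currents, for
which the measurements advocated in \cite{Volpe} remain necessary.

In conclusion, for a given Hamiltonian and current, the supernova-averaged
cross section, with all its forbidden contributions, can be obtained from
ground-state correlators without computing any final state. The
reconstruction converges geometrically in the number of imaginary times, and
its sensitivity to errors in the data is a power law whose optimal exponent
is now known.

\end{document}
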